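\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Welschinger invariants of weak and log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the original and modified Welschinger counts of irreducible real rational algebraic curves are independent of the point constraints on a large class of real rational surfaces, and that they are invariant in families. The class includes the minimal resolutions of all log del Pezzo surfaces that are smooth along the chosen real component, provided that at least one constraint is real. For weak del Pezzo surfaces, with any rational double points and any number of real constraints, we give a necessary and sufficient condition for invariance.
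\end{abstract}

\section*{Introduction}

Welschinger's signed count of real rational curves \cite{W} does not depend on the point constraints when the almost complex structure is generic. An integrable structure need not be generic, and this leads to two questions. On which real algebraic surfaces is the count of irreducible algebraic curves independent of the points? How does it behave when the surface varies?

Itenberg, Kharlamov and Shustin \cite{IKS} settled both questions for del Pezzo surfaces. Since then, Brugall\'e \cite{Br2} has shown that the symplectic invariants of rational surfaces depend only on homological data, and the count on smooth del Pezzo surfaces has been extended to other fields \cite{Le,KLSW}. These results do not describe the algebraic count on a surface that carries rational curves $C$ with $KC\ge0$, because there reducible curves also contribute to the symplectic invariant. For such surfaces the invariance theorems known to us concern one $(-2)$-curve \cite{IKSrel}, or several pairwise disjoint ones \cite[Theorem 3.9]{Br1}. They rest on formulas of Abramovich--Bertram--Vakil type or on a list of all degenerations.

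We allow curves with $KC\ge0$ that are arbitrarily negative, intersect each other, or are singular. Our hypothesis is, roughly, that $-(K+\Delta)$ is non-negative on rational curves and positive on those having a real branch in the chosen component $F$ of the real part, where $\Delta$ is an effective $\Q$-divisor disjoint from $F$. Theorem \ref{t1} gives the independence of the points, and Theorem \ref{t2} the invariance in families. For weak del Pezzo surfaces the hypothesis is also necessary (Theorem \ref{t3}). One might hope that it always suffices to require $KC<0$ for the real curves alone. This is false (Proposition \ref{p4}).

In this generality we cannot list the degenerations. Instead, we prove that a tree of rational curves can bubble off a holomorphic disc only at a definite cost in codimension (Lemma \ref{key}). For a single $(-2)$-curve this is the familiar tangency condition, {\it cf.} \cite{Va}. We then perturb the Cauchy--Riemann equation only near the real circles of the source. Non-real bubbles stay algebraic, and the lemma confines them to real codimension two. The perturbations are of Ruan--Tian type \cite{RT}, the sources are stabilized by a divisor as in \cite{CM}, and the signs are controlled by Solomon's orientations \cite{So,Ch,CZ}. The idea of leaving some bubbles unperturbed and excluding them by an obstruction to smoothing has been used for ghost components in \cite{DW,ES}. Thus, unlike the proof in \cite{IKS}, ours is not purely algebraic.

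Section \ref{s1} contains the definitions and statements. In Section \ref{s2} we study limits of rational curves. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}, and Theorem \ref{t3} and Proposition \ref{p4} in Section \ref{s4}.

\section{Definitions and main statements}\label{s1}

\subsection{Surfaces under consideration}

Let $\Sig$ be a smooth projective rational surface with canonical class $K$ and a real structure $c$, and let $F$ be a connected component of $\R\Sig$. Let $\Delta$ be a $c$-invariant effective $\Q$-divisor whose support is disjoint from $F$. Put
$$\deg C=-(K+\Delta)C .$$
We call the triple $(\Sig,F,\Delta)$ {\it semi-positive} if $\deg C\ge0$ for all irreducible rational curves $C$, with equality for at most countably many of them, the {\it null curves}. We call it {\it positive} if, in addition, each null curve meets $F$ in a finite set.

The pair $(\Sig,\Delta)$ is {\it klt} if, on a log resolution $\pi:\Sig'\to\Sig$, all coefficients of the divisor $\Delta'$ defined by $K_{\Sig'}+\Delta'=\pi^*(K+\Delta)$ are less than $1$. Here are examples of positive triples.
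\begin{enumerate}
\item[(1)] Del Pezzo surfaces, with $\Delta=0$.
\item[(2)] Weak del Pezzo surfaces ($-K$ is nef and big) on which no $(-2)$-curve meets $F$ in a circle, with $\Delta=0$.
\item[(3)] Minimal resolutions of real normal rational surfaces with ample anticanonical divisor and no singular point on $F$. Here $K+\Delta$ is the pull-back of the canonical divisor. For log del Pezzo surfaces, that is, for quotient singularities, the pair is klt.
\item[(4)] The conic bundles $x^2+y^2=P(t)$, where $P$ is square-free of degree $2n\ge4$. They have disjoint conjugate sections $S,\bar S$ of self-intersection $-n$, and $-K=S+\bar S+2\Phi$, where $\Phi$ is a fiber. Take $\Delta=(1-\frac2n)(S+\bar S)$; this pair is klt.
\end{enumerate}

\subsection{Main results}

Fix a real divisor class $D$ with $r=-KD-1\ge1$, an integer $m$ with $0\le2m\le r$, and a conjugation-invariant class $\varphi\in H_2(\Sig\setminus F;\Z/2)$. Let $\bw$ be a generic configuration of $m$ conjugate pairs of points and $r-2m$ points of $F$. The maps $f:\PP^1\to\Sig$ of class $D$ through $\bw$ are immersions, finite in number up to reparametrization (Lemma \ref{enum}). Following \cite{IKS}, put
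$$W_m(\Sig,D,F,\varphi,\bw)=\sum_f(-1)^{C_+\circ C_-+C_+\circ\varphi}.$$
The sum is over the real maps with $f(\R\PP^1)\subset F$, and $C_\pm$ are the images of the two halves of $\PP^1\setminus\R\PP^1$. For $\varphi=0$ this is Welschinger's original count. Denote by $N(\Sig,D)$ the number of all complex maps through $\bw$.

We call $m$ {\it admissible} in each of the following cases:
$$\Delta=0;\qquad (\Sig,\Delta)\text{ is klt and }2m<r;\qquad m=0.$$

\begin{theorem}\label{t1}
If $(\Sig,F,\Delta)$ is positive and $m$ is admissible, then the number $W_m(\Sig,D,F,\varphi,\bw)$ does not depend on the generic configuration $\bw$.
\end{theorem}

In this case we drop $\bw$ from the notation. By a {\it family} we mean a real smooth projective family ${\mathcal X}\to T$ of rational surfaces $\Sig_t$ over a smooth real algebraic curve, together with a real effective $\Q$-divisor $\Delta$ containing no fiber, a segment $I\subset\R T$, and data $(D_t,F_t,\varphi_t)$ continuous in $t\in I$. The number $N(\Sig_t,D_t)$ is constructible and, by Lemma \ref{enum}, lower semicontinuous. So it takes its maximal value for all but finitely many $t\in I$.

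\begin{theorem}\label{t2}
Suppose that in a family all the triples $(\Sig_t,F_t,\Delta_t)$, $t\in I$, are semi-positive, that $m$ is admissible for each of them, and that all but countably many are positive. Then $W_m(\Sig_t,D_t,F_t,\varphi_t)$ takes the same value at all $t\in I$ for which the triple is positive and $N(\Sig_t,D_t)$ is maximal.
\end{theorem}

The crossing of a uninodal wall in an algebraic family of del Pezzo surfaces, which is the central step of \cite{IKS}, is a special case.

\begin{theorem}\label{t3}
For a real weak del Pezzo surface $\Sig$ and a component $F$ of $\R\Sig$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $W_m(\Sig,D,F,\varphi,\bw)$ is independent of the generic $\bw$ for all $D,m,\varphi$;
\item[(b)] $W_0(\Sig,D,F,0,\bw)$ is independent of the generic $\bw$ for all $D$;
\item[(c)] no $(-2)$-curve meets $F$ in a circle.
\end{enumerate}
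If they hold, all the numbers $W_m$ are constant in every family of weak del Pezzo surfaces through $\Sig$ with a constant number of $(-2)$-curves.
\end{theorem}

\begin{proposition}\label{p4}
There is a real toric surface on which $KC<0$ for every real irreducible curve $C$, but $W_0(\Sig,D,F,0,\bw)$ depends on $\bw$ for some $D$. In Theorem \ref{t1} one can omit neither the condition that $\Delta$ avoids $F$, nor the condition that null curves meet $F$ in finite sets.
\end{proposition}

We do not know whether Theorem \ref{t1} holds for the non-admissible values of $m$. We do not treat the case $r=0$, in which there are no points to move.

\section{Limits of rational curves on rational surfaces}\label{s2}

\subsection{General setting}

Let $k\subset\C$ be a countable algebraically closed field over which the surface and all auxiliary divisors are defined. In the real setting we take $k$ stable under conjugation and define these data over $k\cap\R$. A complex point of an irreducible $k$-variety is {\it generic} if it lies in no proper $k$-subvariety.

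A derivation $\delta$ of $\C$ over $k$, applied to the coordinates of a point $x$ of a $k$-variety, gives a tangent vector $\delta x$. These vectors span the tangent space of the $k$-closure of $x$. Applied to the Taylor coefficients of a germ $f:(\C,0)\to\Sig$, it gives a formal vector field $\delta f$ along $f$. The expression
$$\sigma=df\wedge\delta f$$
does not depend on the local parameter. For $f:\PP^1\to\Sig$ it is a global section of $\omega_{\PP^1}\otimes f^*K^{-1}$, a bundle of degree $-Kf_*\PP^1-2$. It has the following properties.
\begin{enumerate}
\item[(S1)] One has $\ord_y\sigma\ge\ord_y df$, and the inequality is strict if $\delta(f(y))=0$.
\item[(S2)] If $B$ is a reduced normal crossing $k$-divisor not containing the germ, then $\ord_y\sigma\ge(B\cdot f)_y-1$. Indeed, $\delta f$ is a logarithmic vector field, and $df$ has at most a simple pole as such a field. Applying this on a log resolution, we get $\ord_y\sigma+1>(\Delta\cdot f)_y$ if $(\Sig,\Delta)$ is klt.
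\item[(S3)] Call $f$ {\it free} if its image is a curve not defined over $k$. Then $\sigma\ne0$ for some $\delta$, since otherwise each point of the image would lie on a $k$-curve.
\end{enumerate}
A nonconstant map through a generic point is free. Null curves are not free, because a curve not defined over $k$ has uncountably many conjugates under the automorphisms of $\C$ over $k$. The next statement is standard.

\begin{lemma}\label{enum}
Let $\bw\in\Sig^r$ be generic. Each map $\PP^1\to\Sig$ of class $D$ through $\bw$ is an immersion, and meets a given normal crossing $k$-divisor transversally at smooth points. It is isolated and deforms uniquely together with $\Sig$ and $\bw$.
\end{lemma}

{\bf Proof.} Choose $\delta$ so that $\delta w_i=0$ for $i>1$ and $\delta w_1$ is not tangent to the marked branch. Then $\sigma\ne0$ has degree $r-1$ and vanishes at $r-1$ marked points. These zeros are therefore simple and there are no others, so (S1) and (S2) give the first claim. The normal bundle twisted down by the $r$ marked points is ${\mathcal O}(-1)$, which gives the second. \proofend

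In particular, $W_m$ is locally constant on the real part of a Zariski open set of configurations. So it suffices to compare configurations that are generic in the present sense.

\subsection{Smoothable trees}

Let ${\mathcal Y}\to P$ be a smooth projective family of rational surfaces over a smooth irreducible variety, with $j\ge0$ disjoint sections, all defined over a countable algebraically closed field $k_0$. Let $p\in P$, and let $k$ be the algebraic closure of $k_0(p)$. We consider two cases:
\begin{itemize}
\item $p$ is generic (for example, $P$ is a point), and then we put $\kappa=1$;
\item $P$ is a curve and $p\in P(k_0)$, and then we put $\kappa=0$.
\end{itemize}

Take a holomorphic germ $f:(\C,0)\to Y_p$, possibly constant, with a nonconstant tree of rational curves of class $\gamma$ attached at $0$. We call the tree {\it smoothable} if the germ and the tree form the Gromov limit of holomorphic discs $f_n:U\to Y_{p_n}$, $p_n\to p$, which meet each of the $j$ sections at a point of $U$ tending to $0$. If $B$ is an effective divisor on $\mathcal Y$ not containing the germ, then
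\begin{equation}\label{pos}
B\gamma+(B\cdot f)_0\ge0,
\end{equation}
because this is the number of intersections of $f_n$ with $B$ that tend to $0$.

\begin{lemma}\label{key}
For a smoothable tree and any derivations $\delta,\delta'$ over $k$,
$$\ord_0(df\wedge\delta f)\ge K\gamma+j+\kappa,\qquad
\ord_0(\delta f\wedge\delta'f)\ge K\gamma+j+\kappa+1 .$$
\end{lemma}

{\bf Proof.} If $f$ lies in a $k$-curve, both products vanish, so we assume that it does not. Blow up the sections, with exceptional divisor $L$, and lift the discs. The new limit $(\tilde f,\tilde\gamma)$ satisfies $L\tilde\gamma+(L\cdot\tilde f)_0\ge j$. The canonical degree of the tree becomes $K\gamma+L\tilde\gamma$, and both orders drop by $(L\cdot\tilde f)_0$. Thus we may assume that $j=0$.

\smallskip
{\it Step 1: replacing the discs by rational curves.} After an \'etale base change near $p$, the family is birational to $\PP^2\times P$ by a map that is birational on $Y_p$. To see this, contract $(-1)$-curves in the family and trivialize the resulting projective bundle. Embed $\mathcal Y$ in $\PP^M\times P$. We get homogeneous polynomial maps $\pi:\C^{M+1}\to\C^3$ and $\psi:\C^3\to\C^{M+1}$, depending regularly on the point of $P$, such that $\psi$ takes values in the cone over the fiber and $\psi(\pi(u))=h(u)u$ on this cone. Here $h$ is a form not vanishing identically on $Y_p$. Choose two more such forms over $k_0$: a linear form $\ell$, and a form $h'$ vanishing on the zeros and poles of a relative rational $2$-form which is defined and nonzero generically on $Y_p$.

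Shrink $U$ so that $h\ell h'$ vanishes along $f$ at most at $0$. Write $f_n=[u_n]$ with $u_n:U\to\C^{M+1}\setminus0$, normalized so that $\ell(u_n)$ is a monic polynomial with all roots in $U$. The $u_n$ converge on a circle around $0$, hence inside it, to a lift $u$ of $f$. Since $\gamma\ne0$, we have $u(0)=0$.

Let $q_n$ and $Q_n$ be the monic polynomials with the same zeros as $h(u_n)$ and $(h\ell h')(u_n)$ in $U$. Fix a large $N$, let $b_n$ be the remainder of $\pi(u_n)$ modulo $Q_n^N$, and put $v_n=\psi(b_n)/q_n$. These are vectors of polynomials of bounded degree. They converge to some $v$, and
$$v_n\equiv e_nu_n\pmod{Q_n^{N-1}},$$
where the $e_n=h(u_n)/q_n$ converge to a unit. Consequently the quotient of $(h\ell h')(v_n)$ by $(h\ell h')(u_n)$ is holomorphic and converges to a function that is nonzero at $0$. On a smaller disc these two functions thus have the same zeros, and at each zero $[v_n]$ and $f_n$ agree to an order exceeding its multiplicity.

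It follows that $v_n$ does not vanish on that disc, and that $[v_n]$ and $f_n$ have the same intersections there with the canonical divisor. So the rational curves $g_n=[v_n]:\PP^1\to Y_{p_n}$ develop at $0$ a nonconstant tree of canonical degree $K\gamma$. Their limit $g=[v]$ agrees with $f$ to an order that grows with $N$. It suffices to prove the inequalities for $g$.

\smallskip
{\it Step 2: smoothing in a family.} A subsequence of the graphs of the $g_n$ converges to a stable map $\xi$ to $\PP^1\times Y_p$. It lies in the closure $\mathcal V$ of the space of graphs of maps from $\PP^1$ to the fibers. If $p$ is generic, taking closure commutes with restriction to the fiber over $p$, and we replace $\mathcal V$ by that fiber.

Blow up the $k$-closure of $\xi$ in $\mathcal V$, pass to a finite cover carrying a family of maps, and resolve singularities. Near a general point of a divisor $\{\tau=0\}$ that dominates this $k$-closure, we obtain a holomorphic map $G(z,s,\tau)$. It is defined on a polydisc minus $Z=\{z=\tau=0\}$ and takes values in $Y_{p(\tau)}$, where $p(\tau)\equiv p$ if $\kappa=1$. For each $s$, the discs $G(\cdot,s,\tau)$ converge as $\tau\to0$ to a germ $g(\cdot,s)$ with a nonconstant tree of canonical degree $K\gamma$.

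The maps $g(\cdot,s)$ fill an open part of the $k$-closure of $g$. So it suffices to prove, for general $s$ and any two coordinates $s_1,s_2$, that
\begin{equation}\label{ab}
\ord_0(\partial_zg\wedge\partial_{s_1}g)\ge K\gamma+\kappa,\qquad
\ord_0(\partial_{s_1}g\wedge\partial_{s_2}g)\ge K\gamma+\kappa+1 .
\end{equation}
We use the following remark.

\smallskip
$(*)$ {\it No holomorphic vector field that is not tangent to $Z$ annihilates $G$.} Indeed, its flow would extend $G$ holomorphically to a point of $Z$, and there would be no tree at that point.

\smallskip
{\it Step 3: the first inequality.} Let $e<\infty$ be its left-hand side, and freeze all the $s_i$ except $s_1$. For small $\tau\ne0$, the Jacobian $\partial_zG\wedge\partial_{s_1}G$ has $e-K\gamma$ zeros on each $z$-disc. Hence $e\ge K\gamma$.

Suppose that $\kappa=1$ and $e=K\gamma$. Then the Jacobian has no zeros outside $Z$. So $G$ is annihilated by a field $\partial_\tau+a\partial_z+b\partial_{s_1}$ that is holomorphic outside $Z$. By Hartogs' theorem it extends across $Z$, contrary to $(*)$.

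\smallskip
{\it Step 4: the second inequality.} We may assume that $K\gamma\ge-1$. Let $M_{12},M_{z1},M_{z2}$ be the coefficients of the pull-back by $g$ of a local holomorphic volume form. This form is closed, so
$$\partial_zM_{12}=\partial_{s_1}M_{z2}-\partial_{s_2}M_{z1}.$$
By Step 3 the right-hand side has order at least $K\gamma+\kappa$. It remains to prove that $M_{12}$ vanishes at $z=0$.

Suppose not. Freezing the other coordinates, we may take $s=(s_1,s_2)$ so that $g(z,s)=s$ in a chart. The Jacobian $\partial_{s_1}G\wedge\partial_{s_2}G$ has $-K\gamma\le1$ zeros on each $z$-disc. If there is a zero, it is a holomorphic function $z_0(s,\tau)$ with $z_0(s,0)=0$; otherwise put $z_0=0$. By Cramer's rule and Hartogs' theorem, $G$ is annihilated by a field
$$\partial_z+\alpha(z,s,\tau)+\frac{\beta(s,\tau)}{z-z_0},$$
where $\alpha$ and $\beta$ are holomorphic fields in the $s$-directions that vanish at $\tau=0$. By $(*)$, $\beta\ne0$, say $\beta=\tau^a\beta_0(s)+O(\tau^{a+1})$ with $a\ge1$ and $\beta_0\ne0$.

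The field $\partial_z+\alpha$ has trivial holonomy along a circle $|z|=\rho$. Hence the full field has holonomy $s\mapsto s+2\pi i\tau^a\beta_0(s)+O(\tau^{a+1})$. But $G$ is a single-valued first integral, injective in $s$ along this circle, so the holonomy is the identity. This contradiction proves (\ref{ab}). \proofend

\begin{lemma}\label{jets}
For a smoothable tree and $N>K\gamma+j$, the $k_0$-closure of $(p,j^Nf)$ in the space of $N$-jets of germs in the fibers of $\mathcal Y$ has codimension at least $K\gamma+j+2$.
\end{lemma}

{\bf Proof.} The tangent space to the $k$-closure of $j^Nf$ is spanned by the jets of the fields $\delta f$. By Lemma \ref{key}, these fields generate a submodule of $\C[[z]]^2$ of colength at least $K\gamma+j+\kappa+1$. This bound survives reduction modulo $z^{N+1}$. The $k_0$-closure of $p$ contributes the remaining codimension $1-\kappa$. \proofend

\subsection{Real limit curves}\label{limits}

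Let $m$ be admissible. We work in one of two situations.

\smallskip
(A) {\it The points vary.} The triple $(\Sig,F,\Delta)$ is fixed and positive, and $\kappa=1$. The real configuration $\bw$ of distinct points satisfies three conditions:
\begin{itemize}
\item it becomes generic after deleting at most one point (the remaining points are called {\it good});
\item each subset containing no real point and no conjugate pair is generic;
\item no $w_i$ is defined over $k$.
\end{itemize}

(B) {\it The surface varies.} We have a family as in Theorem \ref{t2} and a point $t_0\in I$, both defined over $k_0$. Fix over $k_0$ a real linear projection to $\PP^2$ that is finite on $\Sig_{t_0}$. Take a generic real configuration in $\Sig_{t_0}$ and extend its points to local sections $w_i(t)$ with constant projections. These sections are algebraic, and are defined over fields $k_i$ that are algebraically independent over $k_0$. We put $\Sig=\Sig_t$ and $\bw=\bw(t)$, where either $t=t_0$ and $\kappa=0$, or $t\in I$ is generic over the field generated by all the $k_i$ and $\kappa=1$. The field $k$ is the algebraic closure of $k_0(t)$, and all points are good.

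\smallskip
Consider a real stable map $f$ of genus zero and class $D$, with $r$ marked points mapped to $\bw$, whose real locus contains a circle and is mapped to $F$. Its real components form a connected curve. The other components form {\it tails}, attached in conjugate pairs at non-real points. We call $f$ a {\it limit curve} if each tail is smoothable by discs passing through the constraints of the marked points on that tail. In (A) the discs lie in $\Sig$ and pass through points tending to the $w_i$. In (B) they lie in nearby complex fibers and meet the sections.

A branch of a tail, that is, the part beyond one of its nodes, is then smoothable too. Since the $w_i$ are distinct, stability implies that $f$ is nonconstant on both sides of every node. For a subcurve $S$, let $r(S)$ be the number of its marked points and $r'(S)$ the number of good ones.

\smallskip
Let $C$ be a free component, and let $T_1,\dots,T_b$ be tails or branches of tails attached to $C$. Suppose that $j$ distinct good points are given, each of which is either marked on some $T_i$ or is the image of a chosen point of $C$ other than the $b$ attaching points. Then, for a suitable $\sigma\ne0$ and any further point $y\in C$,
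\begin{equation}\label{basic}
-K(C+T_1+\dots+T_b)\ge j+1+\kappa b+\ord_y\sigma .
\end{equation}
Indeed, each derivation over $k$ is a sum of derivations that kill all the good points but one (in (B), all the fields $k_i$ but one). By (S3), some derivation $\delta$ of this kind gives $\sigma\ne0$ on $C$. Apply (S1) at the chosen points. Apply Lemma \ref{key} to each $T_i$, taking as sections the good points marked on it that are killed by $\delta$. In (A) the base $P$ is the configuration space of these points; in (B) it is an \'etale neighborhood in $T$, and we adjoin their fields to $k_0$. Since $\sigma$ has $-KC-2$ zeros, (\ref{basic}) follows.

\begin{lemma}\label{tail}
Let $T$ be a tail of a limit curve, attached to a real component $V$ at $y$. Then the number
$$x(T)=-KT+(\Delta\cdot V)_y-r'(T)$$
is non-negative. If it is zero, then $r'(T)=0$ and $T$ is mapped to null curves.
\end{lemma}

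{\bf Proof.} The image of $V$ meets $F$, so it is not contained in $\Delta$. If $r'(T)=0$, then $x(T)\ge\deg T$ by (\ref{pos}), and we are done.

Let $r'(T)>0$. Then $m>0$, so $(\Sig,\Delta)$ is klt. Let $C_1,\dots,C_a$ be the free components met first on the paths from $y$ into $T$. Let $T_i$ be the branch starting with $C_i$, attached at $y_i\in C_i$, and let $T_0$ be the rest of $T$.

A good marked point of $T_0$ lies on a constant subcurve adjacent to some $C_i$, and we assign it to one such $T_i$. In particular $a\ge1$. If $j_i$ good points are marked on $T_i$ or assigned to it, then
$$-KT_i>j_i+(\Delta\cdot C_i)_{y_i}.$$
When a point is assigned to $T_i$, this follows from (\ref{basic}), because $f(y_i)$ is that point and is not on $\Delta$. Otherwise it follows from (\ref{basic}) and (S2) at $y_i$.

The part of the smoothing discs that converges to $T_0$ meets $\Delta$ non-negatively. Therefore
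$$-KT_0\ge\Delta T_0\ge-(\Delta\cdot V)_y-\sum_i(\Delta\cdot C_i)_{y_i}.$$
Adding these inequalities gives $x(T)>0$. \proofend

\begin{lemma}\label{limit}
(1) If a real node divides a limit curve into parts $S_1$ and $S_2$, then the two numbers $\eps(S_i)=-KS_i-r(S_i)$ are $0$ and $1$, in some order.

(2) If the triple is positive, $\kappa=1$, and all points are good, then each limit curve is irreducible.
\end{lemma}

{\bf Proof.} Let $S$ be $S_1$, $S_2$, or the whole curve. We distribute its good marked points among its real components. A point on a nonconstant real component, or on a tail, goes to that component or to the one carrying the tail. Any other good marked point is real and lies on a maximal connected constant subcurve of $S$. This subcurve meets a free component of $S$. We give the point to that component if it is real, and otherwise to the real component carrying the tail that contains it.

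For a real component $V$, let $e(V)$ be the anticanonical degree of $V$ together with its tails, minus the number of points given to $V$. There are three cases.
\begin{enumerate}
\item[(i)] $V$ is free and has $b$ tails. Then $e(V)\ge1+\kappa b$ by (\ref{basic}).
\item[(ii)] $V$ is not free and receives no real point. Then $e(V)\ge\deg V+\sum x(T)\ge0$, the sum being over the tails of $V$.
\item[(iii)] $V$ is constant and receives a real point $w$. Then it has at least two tails. In each tail $T$ the first nonconstant components pass through $w$, so (\ref{basic}) gives $-KT\ge r'(T)+2$. Hence $e(V)\ge3$.
\end{enumerate}
Thus $-KS\ge r'(S)$, with equality only if $S$ is mapped to null curves.

Note that, for a positive triple, a point of $F$ on a null curve $\Gamma$ is defined over $k$. Indeed, it is a singular point of $\Gamma$, or else $\Gamma\ne c\Gamma$ and it lies in $\Gamma\cap c\Gamma$. So in (A) the deleted point does not lie on a null curve. Hence $\eps(S_i)\ge0$ in all cases. Since $\eps(S_1)+\eps(S_2)=1$, claim (1) follows.

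In (2), the integers $e(V)$ for the whole curve add up to $1$. So $e(V_0)=1$ for one component $V_0$, and the others are zero. We claim that $V_0$ is free. If there is a real marked point, the component receiving it is of type (i) or (iii); it must be $V_0$ and of type (i). If there is none, then $\Delta=0$. A component of type (ii) receiving a marked point would then have two conjugate tails with $x(T)\ge1$, which is impossible. So again there is a component of type (i), and it is $V_0$.

By (i), $V_0$ has no tails. By (ii) and positivity, all other real components are constant and their tails are mapped to null curves. If there are such components, stability forces one of them to carry a tail. Then a real node $y$ of $V_0$ is mapped to a point of $F$ on a null curve, hence to a $k$-point. By (S1), $\ord_y\sigma\ge1$, and (\ref{basic}) gives $e(V_0)\ge2$, a contradiction. \proofend

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

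\subsection{Perturbation near the real locus}

We use Gromov compactness, the Sard--Smale theorem and gluing at a regular nodal solution in their standard forms; see \cite{MS,RT} and, for real maps, \cite{So,Ge}.

Let $\lambda$ run over a segment. In situation (A) it parametrizes a smooth path of configurations $\bw(\lambda)$ satisfying the three conditions of (A). In situation (B) it is the parameter $t\in I$ near $t_0$.

Fix a real projective embedding, and let $H$ be the divisor cut out by three general positive definite quadrics. It is ample, has normal crossings and no real points, and its three parts have no common point. Write $HD=2d$. In (B), trivialize the family smoothly and equivariantly over a complex disc around $t_0$, preserving $H$ and the sections. This gives complex structures $J_t$ on one manifold, all tamed by one symplectic form.

Let $\mathcal P$ be the moduli space of the following objects. The curve is real, nodal and of genus zero, and each component has a real circle. It carries $r$ marked points, of which $r-2m$ are real, and $d$ labeled {\it auxiliary} pairs of non-real points $(z_i,\bar z_i)$. Non-real points may coincide, but each component must have at least three distinct special points. The space $\mathcal P$ is a manifold, with the positions of points and the real smoothing parameters of nodes as local coordinates. It is obtained from the space of real stable curves having a real circle by contracting the tails. Let $\mathcal U\to\mathcal P$ be the universal curve.

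Over a large compact part of $\mathcal P$, fix a thin neighborhood $\mathcal O$ of the real locus of $\mathcal U$ whose closure contains no non-real special point. A {\it perturbation} consists of the following conjugation-equivariant data, depending smoothly on $\lambda$:
\begin{itemize}
\item in (B), a function $\theta:\mathcal U\to T$, equal to $\lambda$ near the real locus and outside the chosen compact part, and locally constant along the fibers outside $\mathcal O$; we use the complex structure $J=J_\theta$;
\item an inhomogeneous term $\nu$, that is, a fiberwise $(0,1)$-form on $\mathcal U\times\Sig$ with values in $T\Sig$, supported over $\mathcal O$ and vanishing near the nodes and near $H$.
\end{itemize}
In (A), $J$ is the complex structure of $\Sig$. A perturbation is {\it small} if $\nu$ and $\theta-\lambda$ are $C^\infty$-small.

A {\it solution} consists of a value of $\lambda$, a curve in $\mathcal P$, and a real map $f$ of class $D$ from this curve, which sends the real locus to $F$ and the marked points to $\bw(\lambda)$, and satisfies
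$$\bar\partial_Jf=\nu,\qquad f^*H=\sum_{i=1}^d(z_i+\bar z_i).$$

Consider a Gromov limit of solutions, with the perturbation fixed or tending to zero. By (\ref{pos}), applied to the ample divisor $H$, each nonconstant tail contains an auxiliary point. A nonconstant real bubble would meet $H$ in at least two conjugate pairs of points, so it would already be a component of the limit of the marked sources. The real locus cannot shrink to a point, since then $r=2m$ and $-KD=r+1$ would be even.

Hence the real components of the limit form a curve in $\mathcal P$, and tails are attached only at its auxiliary points. In particular, for small perturbations the sources of all solutions stay in a fixed compact subset of $\mathcal P$, which we take to be interior to the part chosen above. Near the non-real special points the solutions are holomorphic discs in a single surface, so {\it all nonconstant tails are smoothable}. If the perturbations tend to zero, forgetting the auxiliary points thus gives a limit curve in the sense of Section \ref{limits}, provided that in (B) the limit value of $\lambda$ is one of those allowed there.

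\begin{lemma}\label{cob}
For a generic small perturbation, the solutions form a compact one-dimensional manifold whose boundary lies over the ends of the segment. Their special points are distinct. Finitely many solutions have one node, and the others have none.
\end{lemma}

{\bf Proof.} Fix the combinatorial type of a solution or of a limit of solutions. Let its real components have $n$ nodes and $b$ conjugate pairs of distinct non-real special points $y_i,\bar y_i$. Let $\gamma_i$ be the class of the tail at $y_i$, possibly zero, and let $j_i$ of the $r$ marked points be located at $y_i$. Thus $\sum j_i=m$.

Discard the tails. The perturbation depends only on the point of $\mathcal P$, so the remaining map solves an equation that does not involve them. If we impose only the real point constraints, the expected real dimension of the space of such maps, with $\lambda$ included, is
$$1-n+2m+2\sum_i(1+K\gamma_i).$$
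Conditions of complex codimension $c_i$ on the jets at $y_i$ reduce it to
\begin{equation}\label{dim}
1-n-2\sum_i a_i,\qquad a_i=c_i-1-j_i-K\gamma_i .
\end{equation}

Jet conditions are transversal in the universal space of solutions. Indeed, restrict the linearized equation to variations with vanishing jets at the special points. An element of its cokernel solves the adjoint equation away from these points. It vanishes on an open subset of each component near the real circle, where $\nu$ can be varied freely. So it is zero by unique continuation. In (B) we can, in addition, vary freely the value of $\theta$ at any one point $y_i$.

Suppose that $\gamma_i=0$. If $y_i$ is a single auxiliary point or a single marked point, then $a_i=0$. A marked point cannot coincide with another special point, because the $w_i$ are distinct and lie outside $H$. If auxiliary points coincide, then $(H\cdot f)_{y_i}\ge2$, a condition with $c_i\ge2$, so $a_i\ge1$.

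Suppose that $\gamma_i\ne0$. By Lemma \ref{jets}, the pair formed by the parameter $p$ and a sufficiently high jet of $f$ at $y_i$ is a generic point of one of countably many varieties, of codimension at least $K\gamma_i+j_i+2$.
\begin{itemize}
\item In (A), $p$ is the configuration of the $j_i$ constraints. It contains no conjugate pair, so it is generic. The variety is therefore submersive over the base at this point, and we get a condition on the jet with $a_i\ge1$.
\item In (B), $p=\theta(y_i)$, and we adjoin all the $k_i$ to $k_0$. For one tail we use the freedom of $\theta$ and get $a_i\ge1$. For each other tail we enlarge the variety, if necessary, to a smooth submanifold that is submersive over $T$. This costs at most one unit of complex codimension, so $a_i\ge0$.
\end{itemize}

By Sard--Smale, for a generic perturbation the types with negative (\ref{dim}) do not occur. Thus there are no tails, no special points coincide, and $n\le1$. The one-nodal solutions are regular and isolated, and do not lie over the ends of the segment. By gluing, each is the end of exactly one arc of solutions for each sign of the smoothing parameter. \proofend

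\subsection{Signs}

Fix a $Pin^-$ structure on $F$. We need the following results of Solomon \cite{So}, in the form given by Chen \cite[Sections 2, 5 and 6]{Ch} and Chen--Zinger \cite[Part III]{CZ}.
\begin{enumerate}
\item[(O1)] On the space of real maps of class $D$ with smooth source and $r$ marked points, the evaluation map to $F^{r-2m}\times\Sig^m$ has a natural relative orientation.
\item[(O2)] This orientation extends across a stratum of maps with two real components $S_1,S_2$ if and only if $\eps(S_1)\equiv0$ or $1\pmod4$.
\item[(O3)] The resulting sign of a regular nodal holomorphic curve is $(-1)^{C_+\circ C_-}$, up to a factor depending only on $D$, $m$, the $Pin^-$ structure and the class of the real branch in $H_1(F;\Z/2)$.
\end{enumerate}
For algebraic curves the last class is determined by $D$. Statement (O3) extends to immersions by a small deformation of the map and of the almost complex structure.

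The orientation in (O1) and (O2) is an orientation of the determinant line of the linearized problem, and is invariant under homotopies of real Cauchy--Riemann operators. It therefore applies to our perturbed equation. Each auxiliary point adds one complex variable and one complex equation, and we give both their complex orientations.

We multiply the orientation by $(-1)^{C_+\circ\varphi}$. On crossing a nodal stratum, the half of one component is replaced by its conjugate. Since $\varphi$ is conjugation-invariant, this factor does not change. Thus {\it if $\eps(S_1)\in\{0,1\}$ for all nodal solutions in Lemma \ref{cob}, the signed numbers of solutions over the two ends of the segment are equal}.

\subsection{Moving the points}\label{points}

We prove Theorem \ref{t1}. By passing through a third configuration, independent of the two given ones, we reduce to generic configurations that differ in one real point or in one conjugate pair. Let $k'$ be the algebraic closure of the field generated over $k$ by the common points. Move the real point along a smooth path in $F$ that avoids the $k'$-points. In the second case, move one point of the pair so that it avoids $\R\Sig$ and all $k'$-curves. Such paths exist, since the sets to be avoided are countable unions of submanifolds of real codimension at least two. Every configuration of the path satisfies the conditions of (A).

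For a sufficiently small perturbation, all one-nodal solutions have $\eps(S_1)\in\{0,1\}$. Otherwise, take a sequence of counterexamples with perturbations tending to zero. Each side of the node carries an auxiliary pair or at least two marked points, so it is nonconstant in the limit. The node thus survives in the limit curve, with the same value of $\eps$. This contradicts Lemma \ref{limit}(1).

At either end of the path the configuration is generic. By Lemma \ref{limit}(2), the solutions there converge to irreducible algebraic curves as the perturbation tends to zero. By Lemma \ref{enum}, these curves are regular and transversal to $H$. So each of them gives exactly one solution for each of the $2^dd!$ labelings of its intersection points with $H$. By (O3), the signed number of solutions is $\pm2^dd!\,W_m(\Sig,D,F,\varphi,\bw)$, with the same sign $\pm$ at both ends. Since these signed numbers are equal, the theorem follows. \proofend

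\subsection{Moving the surface}

We prove Theorem \ref{t2}. Fix $t_0\in I$ and consider situation (B). On a sufficiently short segment $I'\subset I$ around $t_0$, and for all sufficiently small perturbations, the one-nodal solutions have $\eps(S_1)\in\{0,1\}$. Otherwise we would obtain, as above, a limit curve in $\Sig_{t_0}$ that contradicts Lemma \ref{limit}(1) with $\kappa=0$.

For all but countably many $t\in I'$, the triple is positive and $t$ is generic over the fields of the sections. At such $t$, Lemma \ref{limit}(2) applies. The argument of Section \ref{points} shows that $W_m$ has the same value at any two of them. Covering $I$ by finitely many segments $I'$, we see that $W_m$ is constant on $I$ outside a countable set.

Finally, let the triple at $t$ be positive and $N(\Sig_t,D_t)$ maximal. By Lemma \ref{enum}, the curves through a generic configuration in $\Sig_t$ deform uniquely to nearby surfaces and configurations. By maximality they give all the curves through a nearby generic configuration. Reality and signs are preserved, so $W_m$ has the same value at $t$ as at nearby positive triples. \proofend

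\section{Necessity of the hypotheses}\label{s4}

\subsection{Proof of Theorem \ref{t3}}

Theorem \ref{t1} with $\Delta=0$ gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear. To prove (b)$\Rightarrow$(c), let $E$ be a real $(-2)$-curve whose real part is a circle in $F$. We construct a wall at which exactly one curve changes its sign. Similar bifurcations appear in \cite{IKSrel}.

\smallskip
{\it The wall.} By \cite{Ko}, there is a real map $\PP^1\to\Sig$ that sends $0$ to a given point of $\R E$ and pulls $T\Sig$ back to an ample bundle. Compose it with $z\mapsto z^N$ for large $N$ and deform it to a real map simply tangent to $E$ at $0$. Take this map $f$ generic among the nearby maps with this tangency. It is an immersion, transversal to $E$ elsewhere. Put $C=f(\PP^1)$ and $D=[C+E]$.

The normal bundle of $f$ is ${\mathcal O}(r-1)$, and the tangency imposes one condition. So general real points $w_1,\dots,w_{r-1}$ of $f(\R\PP^1)$ form a generic configuration, and $C$ is defined over the algebraic closure $k'$ of $k(w_1,\dots,w_{r-1})$. Complete them to $\bw$ by a point $w_r\in f(\R\PP^1)$ not defined over $k'$.

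Let $\xi$ be a limit of irreducible curves of class $D$ through generic configurations tending to $\bw$. If its image does not contain $C$, then a component through $w_r$ is not defined over $k'$. Moving the last marked point along this component gives a limit of irreducible curves through a generic configuration. For dimension reasons, it is itself irreducible. So $\xi$ is an immersion, and it contributes equally for all real configurations near $\bw$.

Otherwise $\xi$ consists of $f$ and a copy of $E$. For a derivation that moves $w_1$ off $C$ and kills $w_2,\dots,w_{r-1}$, the zeros of $\sigma$ are these $r-2$ points and the tangency point. By Lemma \ref{key}, $E$ is attached at the tangency point. So this $\xi$ is unique.

\smallskip
{\it The jump.} Contract $E$ to a singular point with chart $\C^2/\pm1$. Near $0$, the map $f$ lifts to an immersed germ through the origin of $\C^2$. For an irreducible curve close to $\xi$, the corresponding disc has intersection number $E^2+2=0$ with $E$, so it lifts too.

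Use this chart near $0\in\PP^1$ and the surface $\Sig$ elsewhere. Since the contraction is crepant, the normal bundle of the lifted curve is again ${\mathcal O}(r-1)$. Hence exactly one of its deformations passes through each configuration near $\bw$. The deformations that miss the origin are precisely the irreducible curves of class $D$ near $\xi$.

Lift the real structure to the chart so that the germ is real, and choose real coordinates in which the deformed germs are graphs $y=\phi(x)$. Two conjugate points of a graph have the same image exactly when $x\ne0$ is purely imaginary and $\phi(x)+\phi(-x)=0$. For $f$, the function $\phi(x)+\phi(-x)$ vanishes at $0$, but not identically, because $f$ is birational onto its image. For a nearby curve, the parity of the number of its roots on a short segment $(0,i\rho)$ therefore changes with the sign of $\phi(0)$. Both signs occur, since the normal bundle is globally generated. The other contributions to $C_+\circ C_-$ keep their parity. So $W_0(\Sig,D,F,0,\cdot)$ jumps by $2$, and (b) fails.

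\smallskip
{\it Families.} Let the number of $(-2)$-curves be constant in a family. A deformation of a rational double point with constant total Milnor number is trivial. So the family is analytically locally trivial near the $(-2)$-curves, and (c) is preserved. By Theorem \ref{t2}, it remains to show that $N(\Sig_t,D_t)$ is constant.

Take a limit in $\Sig_{t_0}$ of irreducible curves from nearby fibers, passing through a generic configuration. As in Lemma \ref{enum}, a component through $j\ge1$ of the points has anticanonical degree at least $j+1$. Hence one component has degree $r+1$ and contains all the points, and the rest consists of trees mapped to $(-2)$-curves. By local triviality, such a tree is smoothable within $\Sig_{t_0}$. By Lemma \ref{key}, it would give an $r$-th zero of the section $\sigma$ from the proof of Lemma \ref{enum}, which has degree $r-1$. So the limit is irreducible. It deforms uniquely by Lemma \ref{enum}, and $N$ is locally constant. \proofend

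\subsection{Proof of Proposition \ref{p4}}

Give $\PP^1\times\PP^1$ the real structure $(x,y)\mapsto(\bar y,\bar x)$, whose real part is the Riemann sphere with coordinate $x$. Let the eighth roots of unity act by $(x,y)\mapsto(\zeta x,\zeta^3y)$. The action is free outside four points and is normalized by the real structure. Let $\Sig$ be the minimal resolution of the quotient.

Over each of the two real singular points lies a chain of two conjugate $(-3)$-curves. No component of the toric boundary is real, so $KC<0$ for every real irreducible curve. The real part $F$ is the quotient of the Riemann sphere by $x\mapsto ix$.

Let $D$ be the class of the image of a general curve of bidegree $(1,1)$, so that $r=3$. An irreducible rational curve of class $D$ avoids the exceptional curves, and hence lifts to a curve of bidegree $(1,1)$. Thus the real curves through the images of three generic points $p_1,p_2,p_3$ of the sphere are the images of the $16$ circles through $p_1,i^ap_2,i^bp_3$.

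For a general circle $O$, the set $O\cap iO$ gives zero or two crossing nodes of the image. The set $O\cap(-O)$ gives one crossing node if $O$ surrounds the origin, and none otherwise. The number of all real nodes has the parity of the arithmetic genus. So circles that surround the origin have one Welschinger sign, and the others have the opposite sign.

If the $p_j$ are close to three general points of the unit circle, all $16$ circles surround the origin. If they lie on a circle that does not surround it, at least one sign is the opposite one. Hence the count depends on the points.

Define $\Delta$ so that $K+\Delta$ is the pull-back of the canonical divisor of the quotient. All the requirements for a positive triple hold, except that $\Delta$ meets $F$ in two points. There the two conjugate $(-3)$-curves cross, each with coefficient $\frac12$. Blow up these two points. The count does not change, and the strict transform of $\Delta$ gives a semi-positive triple. The only requirement that now fails is that two of its null curves, the new $(-1)$-curves, meet the real part in circles. \proofend

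\end{document}
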